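\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\conc}{{}^\frown}

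\title[Efremov's property without CH]{Johnson-Lindenstrauss spaces with Efremov's property, without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efremov's property ($\EE$) is the convex version of having weak$^*$-angelic dual. Plichko and Yost asked whether the two properties differ, and a Johnson-Lindenstrauss space separating them was known under the Continuum Hypothesis. We construct such a space under each of the following assumptions: $\sss\le\bb$; $\sss<\aleph_\omega$; there is no inner model with a measurable cardinal. Hence the two properties differ under Martin's Axiom, whenever $\cc<\aleph_\omega$, and in every set-generic extension of the constructible universe. Their equivalence would have large cardinal strength.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has
\begin{enumerate}
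\item[(i)] \emph{weak$^*$-angelic dual} if the weak$^*$-closure of each bounded set $B\sub X^*$ consists of limits of weak$^*$-convergent sequences from $B$;
\item[(ii)] \emph{Efremov's property ($\EE$)} if this holds for each bounded convex set $B\sub X^*$.
\end{enumerate}
The second notion comes from \cite{efr}. Plichko and Yost \cite[p.~352]{pli-yos} raised the problem of distinguishing it from the first, and proposed the Johnson-Lindenstrauss spaces $JL_2(\FF)$ of \cite{joh-lin} as a test. If $\FF$ is a maximal almost disjoint (MAD) family, then $JL_2(\FF)$ fails (i). So one MAD family for which $JL_2(\FF)$ satisfies (ii) is enough to separate the two properties.

It was stated in \cite{pli} that every MAD family works. Avil\'es, Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez \cite{amr} found a gap in the argument. Under the Continuum Hypothesis (CH) they obtained a MAD family that works and another that does not, and they left open whether either exists in ZFC. Later, Mart\'{\i}nez-Cervantes and Poveda \cite{mar-pov} showed that several weaker sequential properties coincide under the Proper Forcing Axiom (PFA). They also recorded as unknown whether (i) and (ii) can consistently coincide. As far as we know, the CH example has remained the only one separating (i) from (ii).

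We will prove that there is a MAD family $\FF$ such that $JL_2(\FF)$ has property ($\EE$) provided that \emph{any one} of the following holds, where $\bb$ and $\sss$ are the bounding and splitting numbers:
\begin{itemize}
\item $\sss\le\bb$, which follows from CH, from Martin's Axiom and from PFA;
\item $\sss<\aleph_\omega$, which follows from $\cc<\aleph_\omega$;
\item there is no inner model with a measurable cardinal.
\end{itemize}
Thus (i) and (ii) cannot be made equivalent by forcing over the constructible universe, by PFA, or by any construction that leaves the continuum below $\aleph_\omega$. Their equivalence has at least the consistency strength of a measurable cardinal. We do not obtain the example in ZFC alone. The construction uses a guessing principle ($\star$), which follows from each of the three assumptions.

The recursion in \cite{amr} treats one sequence of functionals at each step, and it needs the family built so far to be countable. Our construction does not enumerate sequences or convex sets at all. The members of $\FF$ are attached to the nodes of a binary tree of height $\max\{\bb,\sss\}$. This is the method with which Shelah \cite{she} obtained completely separable MAD families under hypotheses of the same kind, and which was developed in \cite{mrs,rag-ste}. The principle ($\star$) is modelled on his, and some labels of the tree come from an idea of Balcar and Vojt\'a\v{s} \cite{bal-voj}. Complete separability concerns single subsets of $\N$, whereas ($\EE$) concerns arbitrary convex sets of measures, whose mass may be spread over many branches. The new part of the argument shows that such a convex set can be shrunk until fewer than $\bb$ members of $\FF$ control all the others.

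Section~\ref{s:prel} contains notation and background. In Section~\ref{s:crit} we give, in ZFC, a condition on $\FF$ which ensures that $JL_2(\FF)$ has property ($\EE$). Section~\ref{s:guess} deals with ($\star$), and the family is constructed in Section~\ref{s:main}. Section~\ref{s:rem} contains a $C(K)$ version and a necessary condition for property ($\EE$).

\section{Preliminaries}\label{s:prel}

Banach spaces are real. We write $[n]:=\{1,\dots,n\}$, and $A\sub^* B$ means that $A\setminus B$ is finite. An \emph{almost disjoint family} is a family of infinite subsets of $\N$ with pairwise finite intersections. MAD families are understood to be infinite. A family $\DD$ of infinite subsets of $\N$ is \emph{dense} if every infinite subset of $\N$ contains a member of $\DD$.

For an almost disjoint family $\FF$, the space $JL_2(\FF)$ is obtained by completing the span of $c_0\cup\{\chi_N:N\in\FF\}$ under the norm
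$$
\Big\|x+\sum_r a_r\chi_{N_r}\Big\|:=\max\Big\{\Big\|x+\sum_r a_r\chi_{N_r}\Big\|_\infty,\ \Big(\sum_r a_r^2\Big)^{1/2}\Big\},
$$
where $x\in c_0$ and the $N_r\in\FF$ are distinct. We regard elements of $\ell_1$ as signed measures on $\N$. The dual of $JL_2(\FF)$ is isomorphic to $\ell_1\oplus\ell_2(\FF)$, where $x^*=(\mu,a)$ acts by
$$
x^*(e_n)=\mu(\{n\}),\qquad x^*(\chi_N)=\mu(N)+a(N),
$$
see \cite[Section~2]{amr}. A bounded net is weak$^*$-null if and only if it tends to $0$ at every $e_n$ and every $\chi_N$. Let $e_n^*:=(\delta_n,0)$. If $\FF$ is a MAD family, then $0$ is a weak$^*$-cluster point of $(e_n^*)$, because finite unions of members of $\FF$ have infinite complement. By maximality, no subsequence is weak$^*$-null. So $JL_2(\FF)$ does not have weak$^*$-angelic dual.

The cardinal $\bb$ is the least size of a subset of $\N^\N$ which is unbounded for eventual domination. The cardinal $\sss$ is the least size of a family such that every infinite $Y\sub\N$ is \emph{split} by one of its members $S$, meaning that $Y\cap S$ and $Y\setminus S$ are infinite. Both are at most $\cc$, the cardinal $\bb$ is regular and uncountable, and $\cf(\sss)>\omega$; see \cite{bla}. Throughout the paper,
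$$
\kappa:=\max\{\bb,\sss\}.
$$
We fix increasing functions $f_\xi\in\N^\N$ ($\xi<\bb$) with $f_\xi(n)>n$, such that for each $h\in\N^\N$ there is $\xi$ with $f_\xi(n)\ge h(n)$ for infinitely many $n$. We also fix a family $(S_\alpha)_{\alpha<\kappa}$ as in the next lemma, which is due to Kamburelis and W\k{e}glorz \cite{kam-weg}.

\begin{lem}\label{l:block}
There are sets $S_\alpha\sub\N$ ($\alpha<\kappa$) with the following property. If $(F_j)$ is a sequence of non-empty finite sets and $\min F_j\to\infty$, then some $S_\alpha$ contains infinitely many $F_j$ and is disjoint from infinitely many $F_j$.
\end{lem}
\begin{proof}
For $\xi<\bb$, let $k_1:=1$, $k_{i+1}:=f_\xi(k_i)$ and $I^\xi_i:=[k_i,k_{i+1})$. Take all the sets $\bigcup_{i\in S}I_i^\xi$, where $\xi<\bb$ and $S$ runs over a splitting family of size $\sss$.

Given $(F_j)$, we may assume that $\max F_j<\min F_{j+1}$. Choose $h(n)$ so that $[n,h(n))$ contains two of the $F_j$, and choose $\xi$ with $f_\xi(n)\ge h(n)$ infinitely often. For such $n$, the interval $[n,h(n))$ is covered by two consecutive intervals $I^\xi_i$, and one of them contains some $F_j$. So the set of all $i$ such that $I_i^\xi$ contains some $F_j$ is infinite. Any $S$ splitting this set works.
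\end{proof}

Let $\MM$ be the compact convex set of finitely additive measures $\lambda:\mathcal P(\N)\to[0,1]$, with the topology of pointwise convergence on $\mathcal P(\N)$. Let $\MM_0\sub\MM$ consist of those that vanish on finite sets, and let
$$
P:=\{\mu\in\ell_1:\ \mu\ge0,\ \|\mu\|_1\le1\}\sub\MM.
$$
If $\lambda\in\MM_0$ and $A\sub^*B$, then $\lambda(A)\le\lambda(B)$. If $\FF$ is almost disjoint, then $\sum_{N\in\FF}\lambda(N)\le1$, so
$$
\supp_\FF\lambda:=\{N\in\FF:\ \lambda(N)>0\}
$$
is countable. When the terms of a sequence in $\MM_0$ have pairwise disjoint supports in this sense, each of its cluster points vanishes on every member of $\FF$.

\section{A criterion for property ($\EE$)}\label{s:crit}

In this section $\FF$ is an infinite almost disjoint family.

\begin{defi}
A \emph{system} is a decreasing sequence $(R_m)_{m\in\N}$ of convex subsets of $P$. Its \emph{limit set} is $L:=\MM_0\cap\bigcap_m\overline{R_m}$. A set $K$ is \emph{admissible} for the system if
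$$
K=\{\lambda\in L:\ \lambda(B_j)\le c_j\text{ for all }j\}
$$
for some countable family of sets $B_j\sub\N$ and numbers $c_j$. For $\GG\sub\FF$ we put
$$
K(\GG):=\{\lambda\in K:\ \lambda(N)=0\text{ for all }N\in\GG\},
$$
and we call $K$ \emph{free} if $K(\FF)\ne\emptyset$.
\end{defi}

The sets $K(\GG)$ are compact and convex. The set $L$ is admissible, and so is any countable intersection of admissible sets.

\begin{lem}\label{l:matrix}
Let $K$ be admissible for a system $(R_m)$, defined by $(B_j,c_j)$. Let $\lambda\in K(\FF)$ and let $\mathcal A$ be a countable family of subsets of $\N$. Then there are $\mu_{k,m}\in R_m$ ($k,m\in\N$) such that:
\begin{enumerate}
\item[(i)] $\lim_m\mu_{k,m}(A)=\lambda(A)$ for all $k$, whenever $A\in\mathcal A$, $A$ is finite, or $A$ is one of the $B_j$;
\item[(ii)] for each $N\in\FF$, the limit $\lim_m\mu_{k,m}(N)$ exists for all $k$ and is non-zero for at most one $k$;
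\item[(iii)] if $A\sub\N$ and $c\ge0$ are such that for every $k$ there are infinitely many $m$ with $\mu_{k,m}(A)\ge c$, then $\lambda'(A)\ge c$ for some $\lambda'\in K(\FF)$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that every sequence $(\mu_m)$ in $P$ which tends to $0$ on finite sets has a subsequence converging on all members of $\FF$. Suppose not. Then we can recursively choose a $\sub^*$-decreasing sequence of infinite sets $M_\alpha\sub\N$ and distinct $N_\alpha\in\FF$ ($\alpha<\omega_1$) such that $\lim_{m\in M_\alpha}\mu_m(N_\alpha)$ exists and is positive. Indeed, at step $\alpha$ take an infinite set almost contained in the previous $M_\beta$, find $N_\alpha$ on which the corresponding subsequence diverges, and refine. Any finitely many of these positive limits have sum at most $1$. This is impossible for uncountably many positive numbers.

We now construct the rows $(\mu_{k,m})_m$ by induction on $k$. Let $\GG$ be the countable set of all $N\in\FF$ on which some previous row has non-zero limit. Since $\lambda\in\overline{R_m}$ for all $m$, there are $\mu_m\in R_m$ converging to $\lambda$ on the sets listed in (i) and on the members of $\GG$. Take as the $k$-th row a subsequence converging on all members of $\FF$. Its $m$-th term belongs to $R_m$, because the system is decreasing. This gives (i) and (ii).

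In the situation of (iii), the $k$-th row has a cluster point $\lambda_k$ with $\lambda_k(A)\ge c$. We have $\lambda_k\in K$ by (i), and the $\lambda_k$ have disjoint supports by (ii). Let $\lambda'$ be a cluster point of $(\lambda_k)$.
\end{proof}

\begin{defi}
The family $\FF$ is \emph{thin} if, for every system, every free admissible set $K$ and every $\eps>0$, there are a free admissible set $K'\sub K$ and a family $\GG\sub\FF$ with $|\GG|<\bb$ such that
$$
\lambda(N)\le\eps\quad\text{for all }\lambda\in K'(\GG)\text{ and all }N\in\FF.
$$
\end{defi}

\begin{lem}\label{l:null}
Suppose that $\FF$ is thin, and let $(R_m)$ be a system whose limit set is free. Then there are $\rho_k\in R_k$ such that $\rho_k(N)\to0$ for every $N\in\FF$.
\end{lem}
\begin{proof}
Apply the definition successively with $\eps=1/n$. We get free admissible sets $K_1\supseteq K_2\supseteq\cdots$ and corresponding families $\GG_n$. The admissible set $K:=\bigcap_nK_n$ is free by compactness. The family $\GG:=\bigcup_n\GG_n$ has size less than $\bb$, and $K(\GG)=K(\FF)$.

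Fix $\lambda\in K(\FF)$ and take $(\mu_{k,m})$ as in Lemma~\ref{l:matrix}, with $\mathcal A=\emptyset$. Let $\mathcal H$ consist of the members of $\GG$, the finite sets, and the sets $B_j$ defining $K$. For $A\in\mathcal H$ choose $h_A\in\N^\N$ such that
$$
\big|\mu_{k,m}(A)-\lim_{i\to\infty}\mu_{k,i}(A)\big|<\frac1k\quad\text{whenever }m\ge h_A(k).
$$
Since $|\mathcal H|<\bb$, some $g\in\N^\N$ with $g(k)\ge k$ eventually dominates every $h_A$. Put $\rho_k:=\mu_{k,g(k)}\in R_k$. By (i) and (ii) of Lemma~\ref{l:matrix}, $\rho_k(A)\to\lambda(A)$ for every $A\in\mathcal H$. So all cluster points of $(\rho_k)$ lie in $K(\GG)=K(\FF)$. As $\MM$ is compact, the conclusion follows.
\end{proof}

We now pass from positive measures to functionals. The point that needs care is that a functional can be small on $\chi_N$ through cancellation inside $N$.

\begin{pro}\label{p:crit}
If $\FF$ is thin, then $JL_2(\FF)$ has property ($\EE$).
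\end{pro}
\begin{proof}
Let $C\sub JL_2(\FF)^*$ be bounded and convex with $0\in\overline C^{w^*}$. By translation, it suffices to find a weak$^*$-null sequence in such a set. After scaling, $\|\mu\|_1\le1$ for all $(\mu,a)\in C$. Consider the convex set
$$
\widetilde C:=\{(\mu,a,\nu):\ (\mu,a)\in C,\ \nu\in P,\ |\mu|\le\nu\}.
$$

{\sc Step 1.} Take a weak$^*$-null net $(\mu_i,a_i)$ in $C$ such that $a_i\to a_0$ weakly in $\ell_2(\FF)$ and $|\mu_i|\to\lambda$ in $\MM$. Then $\lambda\in\MM_0$, and $|a_0(N)|\le\lambda(N)$ for all $N\in\FF$.

Let $V$ be a convex neighbourhood of $(0,\lambda)$ in $(JL_2(\FF)^*,w^*)\times\MM$. The set of all $a$ occurring in a triple $(\mu,a,\nu)\in\widetilde C$ with $((\mu,a),\nu)\in V$ is convex and has $a_0$ in its weak closure. By Mazur's theorem, $a_0$ is in its norm closure. Hence there is a net $(\mu_i,a_i,\nu_i)$ in $\widetilde C$ such that
\begin{equation}\label{e:net}
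(\mu_i,a_i)\xrightarrow{w^*}0,\qquad\|a_i-a_0\|_2\to0,\qquad\nu_i\to\lambda.
\end{equation}

{\sc Step 2.} Choose distinct $N_1,N_2,\ldots\in\FF$ including all members of $\supp_\FF\lambda$. Put $A_k:=N_1\cup\dots\cup N_k$ and $t_j:=\sum_{l>j}\lambda(N_l)$, so that $t_j\to0$. Let $C_k$ be the set of all $(\mu,a,\nu)\in\widetilde C$ such that, for every $j\le k$,
\begin{gather*}
\|a-a_0\|_2<\frac1k,\qquad\nu([k])<\frac1k,\\
|\mu(N_j)+a(N_j)|<\frac1k,\qquad\nu(A_k\setminus A_j)<t_j+\frac1k.
\end{gather*}
The net \eqref{e:net} is eventually in $C_k$. Define
$$
Q_k:=\{\nu(\,\cdot\setminus A_k):\ (\mu,a,\nu)\in C_k\},\qquad R_m:=\co\Big(\bigcup_{k\ge m}Q_k\Big).
$$
The measure $\lambda_k:=\lambda(\,\cdot\setminus A_k)$ belongs to $\MM_0\cap\overline{Q_k}$, and its support is contained in $\{N_j:j>k\}$. Any cluster point of $(\lambda_k)$ therefore shows that the limit set of $(R_m)$ is free. Lemma~\ref{l:null} gives $\rho_m\in R_m$ with $\rho_m(N)\to0$ for all $N\in\FF$.

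{\sc Step 3.} Write $\rho_m$ as a convex combination of measures $\nu(\,\cdot\setminus A_k)$, where $k\ge m$ and $(\mu,a,\nu)\in C_k$. Let $x_m^*\in C$ be the same convex combination of the corresponding functionals $(\mu,a)$. For $j\le m$ we have $|x_m^*(e_j)|<1/m$ and $|x_m^*(\chi_{N_j})|<1/m$.

Now let $N\in\FF\setminus\{N_1,N_2,\dots\}$, so that $a_0(N)=0$. Fix $j$. If $m\ge j$ is so large that $N\cap A_j\sub[m]$, then each triple used for $x_m^*$ satisfies
\begin{align*}
|\mu(N)+a(N)|&\le|a(N)|+\nu(N\cap A_j)+\nu(A_k\setminus A_j)+\nu(N\setminus A_k)\\
&\le\frac3m+t_j+\nu(N\setminus A_k).
\end{align*}
Averaging, we get $|x_m^*(\chi_N)|\le3/m+t_j+\rho_m(N)$. Thus $\limsup_m|x_m^*(\chi_N)|\le t_j$ for every $j$, and $(x_m^*)$ is weak$^*$-null.
\end{proof}

\section{A guessing principle}\label{s:guess}

\begin{defi}
We denote by ($\star$) the following statement. There are countable sets $U_\alpha\sub\alpha$ ($\alpha<\kappa$) such that, for every bounded set $\Gamma\sub\kappa$ of order type $\bb$, there is $\alpha<\sup\Gamma$ for which $U_\alpha\cap\Gamma$ is infinite.
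\end{defi}

Principles of this kind, and their validity under the assumptions below, go back to \cite{she}. We give a proof for the form that we need.

We write $\cf[\theta]^{\le\omega}$ for the least size of a family of countable subsets of $\theta$ which is cofinal under inclusion. The principle $\square_\theta$ asserts that there are closed unbounded sets $C_\eta\sub\eta$ of order type at most $\theta$, for limit ordinals $\eta<\theta^+$, such that $C_\zeta=C_\eta\cap\zeta$ whenever $\zeta<\eta$ is a limit point of $C_\eta$. Sums and products in this section are ordinal operations.

\begin{lem}\label{l:guess}
Suppose that $\square_\theta$ holds and $\cf[\theta]^{\le\omega}\le\theta^+$ for every singular cardinal $\theta<\kappa$ of countable cofinality. Then ($\star$) holds.
\end{lem}
\begin{proof}
Call an infinite cardinal $\theta<\kappa$ \emph{ordinary} if $\theta=\omega$ or $\cf(\theta)>\omega$. Countable subsets of an ordinary $\theta>\omega$ are bounded. So induction gives $\cf[\theta]^{\le\omega}\le\theta$ for all ordinary $\theta$.

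{\sc Step 1.} For each infinite cardinal $\theta<\kappa$ and each $\eta<\theta^+$ we define a family $\UU(\theta,\eta)$ of at most $\theta$ countable subsets of $\theta\cdot\eta$ such that:
\begin{enumerate}
\item[(a)] if $\theta$ is ordinary, then $\UU(\theta,\eta)$ is cofinal among the countable subsets of $\theta\cdot\eta$;
\item[(b)] if $\eta^*<\theta^+$ has cofinality $\omega_1$ and $\Gamma$ is a cofinal subset of $\theta\cdot\eta^*$ of order type $\omega_1$, then $\Gamma$ has infinite intersection with a member of $\UU(\theta,\eta)$ for some $\eta<\eta^*$.
\end{enumerate}
For ordinary $\theta$ we can arrange (a), and (b) follows from it.

Let $\theta$ be singular of countable cofinality, and let $(C_\eta)$ witness $\square_\theta$. Take cardinals $\theta_n<\theta$ increasing to $\theta$. For $\zeta<\theta^+$ write $\theta\cdot\zeta=\bigcup_nB_n^\zeta$ with $|B_n^\zeta|\le\theta_n$. If $\eta$ is a limit ordinal and $|C_\eta|<\theta$, then each set
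$$
A_n^\eta:=\bigcup_{\zeta\in C_\eta}B_n^\zeta
$$
has size less than $\theta$. In this case let $\UU(\theta,\eta)$ be the union, over $n$, of cofinal families of at most $\theta$ countable subsets of $A_n^\eta$. For other $\eta$ let it be empty.

To check (b), note that the order type of $C_{\eta^*}$ has cofinality $\omega_1$, so it is less than $\theta$. Each $x\in\Gamma$ belongs to some $B_{n(x)}^{\zeta(x)}$ with $\zeta(x)\in C_{\eta^*}$. Take a countably infinite $\Gamma'\sub\Gamma$ on which $n(x)$ has a constant value $n$. Let $\eta<\eta^*$ be a limit point of $C_{\eta^*}$ above all $\zeta(x)$ with $x\in\Gamma'$. Then $C_\eta=C_{\eta^*}\cap\eta$, so $\Gamma'\sub A_n^\eta$, and (b) follows.

{\sc Step 2.} List the members of $\UU(\theta,\eta)\cup\{\emptyset\}$ as $U(\theta,\eta,\xi)$, $\xi<\theta$. Given $\alpha<\kappa$ and an infinite cardinal $\theta<\kappa$, write
$$
\alpha=\theta^+\cdot\beta+\theta\cdot\eta+\xi\qquad(\eta<\theta^+,\ \xi<\theta)
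$$
and put $V(\alpha,\theta):=\{\theta^+\cdot\beta+v:\ v\in U(\theta,\eta,\xi)\}\sub\alpha$. If this set is non-empty, then $\eta>0$, so $\alpha$ has a final segment of cardinality $\theta$. The final segments of an ordinal have only finitely many order types. Hence $U_\alpha:=\bigcup_\theta V(\alpha,\theta)$ is countable.

{\sc Step 3.} Since $\bb\ge\omega_1$, it is enough to verify the conclusion of ($\star$) for bounded sets $\Gamma\sub\kappa$ of order type $\omega_1$. Let $\gamma:=\sup\Gamma$, and let $\theta$ be the cardinality of the last term in the Cantor normal form of $\gamma$. Then $\theta$ is uncountable, and $\gamma$ is a multiple of $\theta$ but not of $\theta^+$. Thus
$$
\gamma=\theta^+\cdot\beta+\theta\cdot\eta^*\qquad\text{with }0<\eta^*<\theta^+.
$$
We are free to replace $\Gamma$ by a final segment.

If $\eta^*$ is a limit ordinal, then it has cofinality $\omega_1$. Assume that $\min\Gamma\ge\theta^+\cdot\beta$, and apply (b) to the set $\{v:\theta^+\cdot\beta+v\in\Gamma\}$. We get $\eta<\eta^*$ and $\xi<\theta$ such that $\alpha:=\theta^+\cdot\beta+\theta\cdot\eta+\xi$ is as required.

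If $\eta^*$ is a successor, then $\gamma=\gamma'+\theta$, where $\gamma'$ is a multiple of $\theta$, and $\cf(\theta)=\omega_1$. Assume that $\min\Gamma\ge\gamma'$. The first $\omega$ elements of $\Gamma$ lie below $\gamma'+\eta$ for some $\eta<\theta$. As $\theta$ is either $\omega_1$ or a limit cardinal, there is an ordinary $\vartheta<\theta$ with $\eta<\vartheta^+$. Now $\gamma'$ is a multiple of $\vartheta^+$. By (a), those $\omega$ elements belong to $U_\alpha$ for some $\alpha=\gamma'+\vartheta\cdot\eta+\xi$ with $\xi<\vartheta$, and $\alpha<\gamma'+\vartheta^+\le\gamma$.
\end{proof}

We use the following standard consequence of the covering lemma of Dodd and Jensen \cite{dod-jen} and of the square principles in the core model (see \cite{sch-zem}).

\begin{fact}\label{f:core}
If there is no inner model with a measurable cardinal, then $\square_\theta$ holds and $\cf[\theta]^{\le\omega}\le\theta^+$ for every singular cardinal $\theta$.
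\end{fact}

Indeed, the core model satisfies GCH and $\square_\theta$, and every uncountable set of ordinals is contained in a set of the same cardinality from that model. So the core model computes $\theta^+$ correctly, and its square sequence witnesses $\square_\theta$. Moreover, every countable subset of $\theta$ is contained in one of at most $\theta^+$ sets of size $\aleph_1$.

\begin{pro}\label{p:star}
The principle ($\star$) holds if $\sss\le\bb$, if $\sss<\aleph_\omega$, or if there is no inner model with a measurable cardinal.
\end{pro}
\begin{proof}
If $\sss\le\bb$, then $\kappa=\bb$ has no bounded subset of order type $\bb$. If $\bb<\sss<\aleph_\omega$, then the hypothesis of Lemma~\ref{l:guess} is vacuous. In the last case it holds by Fact~\ref{f:core}.
\end{proof}

\section{A Johnson-Lindenstrauss space with property ($\EE$)}\label{s:main}

In this section we fix a dense family $\DD$ and sets $(U_\alpha)_{\alpha<\kappa}$ witnessing ($\star$). When $U_\alpha$ is infinite, we enumerate it as $\{u_{\alpha,i}:i\in\N\}$.

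Choose pairwise distinct successor ordinals
$$
\ell(\alpha),\ \ell(\alpha,\xi)\in(\alpha,\alpha+\bb)\qquad(\alpha<\kappa,\ \xi<\bb).
$$
This is possible because $\kappa$ is a union of consecutive intervals of order type $\bb$. Each of them gives rise to $\bb$ choices, and each of its final segments contains $\bb$ successor ordinals.

A \emph{node} is a function $\sigma:\gamma\to\{0,1\}$ with $\gamma\le\kappa$, and $|\sigma|:=\gamma$ is its length. We will attach a set $Z_\sigma\sub\N$ to each node of length less than $\kappa$. For $\beta<|\sigma|$ we write
$$
T^\sigma_\beta:=\begin{cases}Z_{\sigma|\beta}&\text{if }\sigma(\beta)=1,\\ \N\setminus Z_{\sigma|\beta}&\text{if }\sigma(\beta)=0.\end{cases}
$$
Let $\BB_\sigma$ be the family of finite intersections of the sets $T_\beta^\sigma$, including $\N$. Let $\mathcal I_\sigma$ be the family of infinite sets that are almost contained in every member of $\BB_\sigma$. If $\sigma$ and $\tau$ are incomparable, then members of $\mathcal I_\sigma$ are almost disjoint from members of $\mathcal I_\tau$.

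The sets $Z_\sigma$ and the members of $\FF$ are chosen together, by recursion on $\gamma=|\sigma|$.
\begin{enumerate}
\item[(R1)] If $\gamma=\ell(\alpha)$, then $Z_\sigma:=S_\alpha$.
\item[(R2)] If $\gamma=\ell(\alpha,\xi)$ and $U_\alpha$ is infinite, then
$$
Z_\sigma:=\bigcap_{m\in\N}\big(W_m\cup[f_\xi(m)]\big),\qquad\text{where }W_m:=\bigcap_{i\le m}T^\sigma_{u_{\alpha,i}}.
$$
\item[(R3)] Suppose that $\gamma$ is a limit ordinal. Let $\YY_\gamma$ be the family of all infinite $Y\sub\N$ which are almost disjoint from every set put into $\FF$ at earlier stages, and which contain a member of $\mathcal I_\sigma$ for $\cc$ many nodes $\sigma$ of length $\gamma$. Since $|\YY_\gamma|\le\cc$, we can choose distinct nodes $\sigma_Y$ of length $\gamma$ and sets $N_Y\in\mathcal I_{\sigma_Y}\cap\DD$ with $N_Y\sub Y$, for $Y\in\YY_\gamma$. We put every $N_Y$ into $\FF$ and define $Z_{\sigma_Y}:=N_Y$.
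\item[(R4)] In all other cases, $Z_\sigma:=\emptyset$.
\end{enumerate}
If $N=N_Y$ is chosen in (R3), we write $\pi_N:=\sigma_Y\conc1$. Then
\begin{equation}\label{e:node}
N\in\mathcal I_{\pi_N}\qquad\text{and}\qquad N\in\BB_{\pi_N}.
\end{equation}

\begin{lem}\label{l:mad}
$\FF$ is a MAD family contained in $\DD$.
\end{lem}
\begin{proof}
Sets chosen at the same stage belong to incomparable nodes, and each is almost disjoint from those chosen earlier. So $\FF$ is almost disjoint.

For an infinite $Y\sub\N$, the nodes $\sigma$ with $Y\in\mathcal I_\sigma$ form a chain with a largest element $\sigma(Y)$. Some $S_\alpha$ splits $Y$, so $|\sigma(Y)|<\kappa$ by (R1). By maximality of $\sigma(Y)$, the set $Z_{\sigma(Y)}$ splits $Y$.

Suppose that $Y$ is almost disjoint from all members of $\FF$. For finite binary sequences $s$, define
$$
Y_\emptyset:=Y,\qquad Y_{s\conc1}:=Y_s\cap Z_{\sigma(Y_s)},\qquad Y_{s\conc0}:=Y_s\setminus Z_{\sigma(Y_s)}.
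$$
Then $\sigma(Y_{s\conc i})$ extends $\sigma(Y_s)\conc i$. Hence the nodes $\tau_x:=\bigcup_n\sigma(Y_{x|n})$, for $x\in2^\omega$, are pairwise distinct. Their lengths are limit ordinals below $\kappa$, because $\cf(\kappa)>\omega$. An infinite subset of $Y$ almost contained in every $Y_{x|n}$ belongs to $\mathcal I_{\tau_x}$.

The lengths $|\tau_x|$ lie in the closure of a countable set of ordinals, and such a closure is countable. So $\cc$ many of the nodes $\tau_x$ have the same length $\gamma$. Then $Y\in\YY_\gamma$, and $Y$ contains $N_Y\in\FF$, a contradiction. Thus $\FF$ is maximal. It is infinite because each $\YY_\gamma$ is closed under finite modifications.
\end{proof}

For $\lambda\in\MM_0$ and a node $\sigma$, put
$$
\lambda[\sigma]:=\inf\{\lambda(B):\ B\in\BB_\sigma\}.
$$
The next lemma is the only place where ($\star$) is used. It deals with a branch along which all measures in $K(\FF)$ keep some mass, and it says that fewer than $\bb$ members of $\FF$ control what leaves the branch.

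\begin{lem}\label{l:branch}
Let $K$ be a free admissible set for a system $(R_m)$. Let $\sigma$ be a node, $B\in\BB_\sigma$ and $\delta>0$. Suppose that, for all $\lambda\in K(\FF)$ and all $\beta<|\sigma|$,
\begin{equation}\label{e:heavy}
\lambda[\sigma]\ge2\delta\qquad\text{and}\qquad\lambda(B\setminus T_\beta^\sigma)\le\delta.
\end{equation}
Then $|\sigma|<\kappa$, and there is $\GG\sub\FF$ with $|\GG|<\bb$ such that
$$
\lambda(B\setminus T_\beta^\sigma)\le2\delta\quad\text{for all }\lambda\in K(\GG)\text{ and all }\beta<|\sigma|.
$$
\end{lem}
\begin{proof}
Write $T_\beta:=T_\beta^\sigma$ and fix $\lambda^*\in K(\FF)$.

{\sc Step 1.} We show that $|\sigma|<\kappa$. Apply Lemma~\ref{l:matrix} to $\lambda^*$ and $\mathcal A=\{B\}$. We have $\lambda^*(B)\ge2\delta$, and the $\mu_{k,m}$ are countably additive. So for each $j$ there are $m_j\ge j$ and a finite set $F_j\sub\N\setminus[j]$ such that
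$$
\mu_{k,m_j}(B\cap F_j)>\tfrac32\delta\quad\text{for all }k\le j.
$$
Take $\alpha$ as in Lemma~\ref{l:block}. If $|\sigma|=\kappa$, then $T_{\ell(\alpha)}$ is $S_\alpha$ or its complement, so it is disjoint from infinitely many $F_j$. By Lemma~\ref{l:matrix}(iii), some $\lambda\in K(\FF)$ satisfies $\lambda(B\setminus T_{\ell(\alpha)})\ge\frac32\delta$. This contradicts \eqref{e:heavy}.

{\sc Step 2.} By \eqref{e:heavy} and compactness, for each $\beta<|\sigma|$ there is a finite $\mathcal H_\beta\sub\FF$ such that $\lambda(B\setminus T_\beta)<2\delta$ for all $\lambda\in K(\mathcal H_\beta)$.

Suppose that no $\GG$ as in the statement exists. We choose $\beta_i<|\sigma|$ and $\lambda_i\in K$ by recursion on $i<\bb$. The family
$$
\GG_i:=\bigcup_{j<i}\big(\mathcal H_{\beta_j}\cup\supp_\FF\lambda_j\big)
$$
has size less than $\bb$. Let $\beta_i$ be the least ordinal for which some $\lambda_i\in K(\GG_i)$ satisfies
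$$
\lambda_i(B\setminus T_{\beta_i})>2\delta.
$$
The $\lambda_i$ have pairwise disjoint supports. The $\beta_i$ are non-decreasing because the $\GG_i$ increase, and they are distinct by the choice of the $\mathcal H_\beta$. So $\Gamma:=\{\beta_i:i<\bb\}$ has order type $\bb$, and it is bounded in $\kappa$ by Step~1.

By ($\star$), there is $\alpha<\sup\Gamma$ such that $U_\alpha\cap\Gamma$ is infinite. The part of $\Gamma$ above $\alpha$ still has order type $\bb$, so
$$
\ell(\alpha,\xi)<\alpha+\bb\le\sup\Gamma\le|\sigma|\quad\text{for all }\xi<\bb.
$$
By (R2), the set $T_{\ell(\alpha,\xi)}$ is either
$$
D_\xi:=\bigcap_m\big(W_m\cup[f_\xi(m)]\big),\qquad\text{where }W_m:=\bigcap_{i\le m}T_{u_{\alpha,i}},
$$
or its complement. We will see that for some $\xi$ neither is possible.

{\sc Step 3.} Fix $\xi<\bb$. We have $D_\xi\sub^*T_\beta$ for every $\beta\in U_\alpha$. Hence $\lambda_i(B\setminus D_\xi)>2\delta$ for the infinitely many $i$ with $\beta_i\in U_\alpha$. A cluster point $\lambda$ of these measures belongs to $K(\FF)$ and satisfies $\lambda(B\setminus D_\xi)\ge2\delta$. By \eqref{e:heavy}, $T_{\ell(\alpha,\xi)}$ must be the complement of $D_\xi$. Using \eqref{e:heavy} again, we obtain
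\begin{equation}\label{e:small}
\lambda(B\cap D_\xi)\le\delta\quad\text{for all }\lambda\in K(\FF)\text{ and all }\xi<\bb.
\end{equation}

{\sc Step 4.} Apply Lemma~\ref{l:matrix} anew, to $\lambda^*$ and $\mathcal A=\{B\cap W_j:j\in\N\}$. These sets belong to $\BB_\sigma$, so $\lambda^*(B\cap W_j)\ge2\delta$. For each $j$, choose $m_j\ge j$ and $h(j)\in\N$ such that
$$
\mu_{k,m_j}\big(B\cap W_j\cap[h(j)]\big)>\tfrac32\delta\quad\text{for all }k\le j.
$$
Take $\xi$ with $f_\xi(j)\ge h(j)$ for infinitely many $j$. For such $j$ we have $W_j\cap[h(j)]\sub D_\xi$, since $W_j\sub W_m$ for $m\le j$ and $h(j)\le f_\xi(m)$ for $m>j$. By Lemma~\ref{l:matrix}(iii), some $\lambda\in K(\FF)$ satisfies $\lambda(B\cap D_\xi)\ge\frac32\delta$. This contradicts \eqref{e:small}.
\end{proof}

Convexity enters in the next lemma. At the end of such a branch, averaging two measures lowers the mass on both successors at once.

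\begin{lem}\label{l:thin}
$\FF$ is thin.
\end{lem}
\begin{proof}
Fix a system and $\eps>0$, and put $\delta:=\eps/3$. For $u>0$ consider the following statement.
\begin{enumerate}
\item[$\Phi(u)$:] Let $K$ be a free admissible set, let $\tau$ be a node with $|\tau|<\kappa$, and let $B\in\BB_\tau$ satisfy $\lambda(B)\le u$ for all $\lambda\in K$. Then there are a free admissible $K'\sub K$ and $\GG\sub\FF$ with $|\GG|<\bb$ such that $\lambda(N)\le\eps$ whenever $\lambda\in K'(\GG)$, $N\in\FF$ and $\pi_N$ extends $\tau$.
\end{enumerate}
It suffices to prove $\Phi(1)$ and apply it with $\tau=\emptyset$ and $B=\N$. If $\pi_N$ extends $\tau$, then $N\sub^*B$ by \eqref{e:node}. So $\Phi(u)$ holds for $u\le\eps$, with $K'=K$ and $\GG=\emptyset$. We will show that $\Phi(u-\delta/2)$ implies $\Phi(u)$ when $u>\eps$. Finitely many applications then give $\Phi(1)$.

Let $u>\eps$ and let $K,\tau,B$ be as in $\Phi(u)$. Define
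$$
H:=\{\sigma\supseteq\tau:\ \lambda[\sigma]\ge u-\delta\text{ for all }\lambda\in K(\FF)\}.
$$

\emph{Case 1: $\tau\notin H$.} There are $B'\in\BB_\tau$ and a measure in $K(\FF)$ which gives $B'$ mass less than $u-\delta$. So the admissible set $\{\lambda\in K:\lambda(B')\le u-\delta/2\}$ is free. Apply $\Phi(u-\delta/2)$ to this set, $\tau$ and $B'$.

\emph{Case 2: $\tau\in H$.} Two incomparable nodes of $H$ would give $\lambda(B)\ge2(u-\delta)>u$ for $\lambda\in K(\FF)$. So $H$ is a chain. Its union $\sigma$ belongs to $H$, because each member of $\BB_\sigma$ lies in $\BB_{\sigma'}$ for some $\sigma'\in H$. For $\lambda\in K(\FF)$ and $\beta<|\sigma|$ we have $\lambda[\sigma]\ge u-\delta>2\delta$ and
$$
\lambda(B\setminus T_\beta^\sigma)=\lambda(B)-\lambda(B\cap T_\beta^\sigma)\le u-(u-\delta)=\delta.
$$
By Lemma~\ref{l:branch}, $|\sigma|<\kappa$ and there is $\GG'\sub\FF$ with $|\GG'|<\bb$ such that
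\begin{equation}\label{e:side}
\lambda(B\setminus T_\beta^\sigma)\le2\delta\quad\text{for all }\lambda\in K(\GG')\text{ and all }\beta<|\sigma|.
\end{equation}

Neither successor of $\sigma$ is in $H$. So, for $i=0,1$, there are $\lambda_i\in K(\FF)$ and $B_i\in\BB_{\sigma\conc i}$ with $B_i\sub B$ and $\lambda_i(B_i)<u-\delta$. Also $\lambda_{1-i}(B_i)\le u$. The measure $\frac12(\lambda_0+\lambda_1)\in K(\FF)$ therefore shows that the admissible set
$$
K_1:=\{\lambda\in K:\ \lambda(B_0)\le u-\delta/2\text{ and }\lambda(B_1)\le u-\delta/2\}
$$
is free. Apply $\Phi(u-\delta/2)$ to $(K_1,\sigma\conc0,B_0)$, obtaining $K_2$ and $\GG_0$. Apply it again to $(K_2,\sigma\conc1,B_1)$, obtaining $K'$ and $\GG_1$. Put $\GG:=\GG'\cup\GG_0\cup\GG_1$.

Let $\lambda\in K'(\GG)$, and let $N\in\FF$ be such that $\pi_N$ extends $\tau$. We cannot have $\pi_N\sub\sigma$. Otherwise $N\in\BB_\sigma$ by \eqref{e:node}, and every measure in $K(\FF)$ would give $\sigma$ mass zero. If $\pi_N$ extends $\sigma\conc0$ or $\sigma\conc1$, then $\lambda(N)\le\eps$ by the choice of $K'$, $\GG_0$ and $\GG_1$. In the remaining case, $\pi_N$ and $\sigma$ first differ at some $\beta<|\sigma|$. Then $N\sub^*B\setminus T_\beta^\sigma$, and \eqref{e:side} gives $\lambda(N)\le2\delta<\eps$.
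\end{proof}

Lemmas~\ref{l:mad} and~\ref{l:thin}, together with Propositions~\ref{p:crit} and~\ref{p:star}, prove our main result.

\begin{theo}\label{t:main}
Assume ($\star$). Then every dense family of infinite subsets of $\N$ contains a MAD family $\FF$ such that $JL_2(\FF)$ has property ($\EE$). In particular, this is the case if $\sss\le\bb$, if $\sss<\aleph_\omega$, or if there is no inner model with a measurable cardinal.
\end{theo}

\begin{cor}\label{c:strength}
If every Banach space with property ($\EE$) has weak$^*$-angelic dual, then $\max\{\bb,\aleph_\omega\}<\sss\le\cc$ and there is an inner model with a measurable cardinal.
\end{cor}
\begin{proof}
The space in Theorem~\ref{t:main} does not have weak$^*$-angelic dual, so all three sufficient conditions must fail. Finally, $\sss\ne\aleph_\omega$ because $\cf(\sss)>\omega$.
\end{proof}

\section{Further remarks}\label{s:rem}

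Let $JL_0(\FF)$ be the closed span of $c_0\cup\{\chi_N:N\in\FF\}$ in $\ell_\infty$. It is isomorphic to $C(K)$ for a scattered compact space $K$ of finite height, see \cite{mar}. The natural operator $JL_2(\FF)\to JL_0(\FF)$ has dense range. Its adjoint is thus an affine weak$^*$-homeomorphism from each weak$^*$-compact convex set onto its image. Consequently, property ($\EE$) passes from $JL_2(\FF)$ to $JL_0(\FF)$. The argument of Section~\ref{s:prel} shows that $JL_0(\FF)$ does not have weak$^*$-angelic dual when $\FF$ is a MAD family. We obtain:

\begin{cor}
Under any of the assumptions of Theorem~\ref{t:main}, there is a scattered compact space $K$ of finite height such that $C(K)$ has property ($\EE$) but does not have weak$^*$-angelic dual.
\end{cor}

We do not know whether ($\star$) can be removed from Theorem~\ref{t:main}. The next observation connects this question with the problem of Erd\H{o}s and Shelah \cite{erd-she} on the existence of a \emph{completely separable} MAD family. This is a MAD family such that every subset of $\N$ either contains one of its members or is almost covered by finitely many of them.

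Let $\operatorname{cov}^*(\mathcal Z)$ be the least size of a family of sets of asymptotic density zero such that every infinite subset of $\N$ has infinite intersection with one of them (see \cite{her-hru}).

\begin{pro}\label{p:trace}
Let $\FF$ be a MAD family such that $JL_2(\FF)$ has property ($\EE$). If $Y\sub\N$ is not almost covered by finitely many members of $\FF$, then $Y$ has infinite intersection with at least $\operatorname{cov}^*(\mathcal Z)$ members of $\FF$.
\end{pro}
\begin{proof}
The weak$^*$-closure of $\{e_n^*:n\in Y\}$ contains $0$. So there are finitely supported probability measures $\mu_j$ on $Y$ which tend to $0$ on finite sets and on members of $\FF$. Let $F_j$ be the support of $\mu_j$. After a perturbation tending to zero in norm, $\min F_j\to\infty$. Repeating each term finitely many times, we can also assume that $|F_j|/2^j\to0$.

Let $J_j:=[2^{j-1},2^j)$. Choose $\varphi:\N\to Y$ which maps each $J_j$ into $F_j$ and satisfies
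$$
|\varphi^{-1}(n)\cap J_j|\le|J_j|\,\mu_j(\{n\})+1\quad\text{for all }n\in F_j.
$$
Then $\varphi$ is finite-to-one, and $\varphi^{-1}(N)$ has density zero for every $N\in\FF$. If $A\sub\N$ is infinite, then by maximality $\varphi(A)\cap N$ is infinite for some $N\in\FF$. For this $N$, both $N\cap Y$ and $A\cap\varphi^{-1}(N)$ are infinite. Hence the sets $\varphi^{-1}(N)$ with $N\cap Y$ infinite form a family as in the definition of $\operatorname{cov}^*(\mathcal Z)$.
\end{proof}

If every such $Y$ has infinite intersection with $\cc$ members of a MAD family, then a completely separable MAD family exists \cite[Remark~0.5]{she}. Therefore, a ZFC proof that some MAD family gives a Johnson-Lindenstrauss space with property ($\EE$) would also solve the Erd\H{o}s-Shelah problem under the assumption $\operatorname{cov}^*(\mathcal Z)=\cc$. Proposition~\ref{p:trace} places no restriction on other Banach spaces, and it remains open whether ZFC alone separates property ($\EE$) from having weak$^*$-angelic dual.

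\end{document}
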